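# A short proof of global existence for weakly coupled wave–Klein–Gordon systems in two space dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Statement and context

Let $\Box=m^{\alpha\beta}\partial_\alpha\partial_\beta=\partial_t^2-\Delta$ on $\mathbb R^{1+2}$, $r=|x|$ and $c>0$. In the notation of Ma [M], the weakly coupled system is
$$\Box u=F_1,\qquad \Box v+c^2v=F_2,\tag{1}$$
where
$$\begin{aligned}
F_1&=H_1^{\alpha\beta}\partial_\alpha\partial_\beta u+(A_1^{\alpha\beta}\partial_\beta u+A_3^{\alpha\beta}\partial_\beta v+A_4^\alpha v)\partial_\alpha u,\\
F_2&=H_2^{\alpha\beta}\partial_\alpha\partial_\beta v+(A_5^{\alpha\beta}\partial_\beta u+A_7^{\alpha\beta}\partial_\beta v+A_8^\alpha v)\partial_\alpha u+uXu\\
&\qquad+(B_3^{\alpha\beta}\partial_\beta v+B_4^\alpha v)\partial_\alpha v+K_2v^2,\\
H_1^{\alpha\beta}&=P_1^{\alpha\beta\gamma}\partial_\gamma u+P_2^{\alpha\beta}u+P_3^{\alpha\beta\gamma}\partial_\gamma v+P_4^{\alpha\beta}v,\\
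H_2^{\alpha\beta}&=P_5^{\alpha\beta\gamma}\partial_\gamma u+P_7^{\alpha\beta\gamma}\partial_\gamma v+P_8^{\alpha\beta}v.
\end{aligned}$$
All coefficients are constant except those of $X=A_6^\alpha\partial_\alpha$. This vector field is a combination of
$$(1-r^2/t^2)\partial_t,\qquad (x^a/t)\partial_t+\partial_a,\qquad \partial_t+(x^a/t)\partial_a,$$
with coefficients that are functions of $x/t$, bounded with all their derivatives in the open unit disc. A multilinear form $P$ is *null* if $P(\xi,\dots,\xi)=0$ whenever $m(\xi,\xi)=0$.

**Theorem.** *Let $P_1,P_2,P_3,P_5,A_1,A_3,A_5,A_7$ be null, and let $0<\delta\le1/5$. There are $\varepsilon_0,C>0$, depending only on the system and $\delta$, with the following property. Suppose that $N\ge14$, that the data at $t=2$ are supported in $\{r<1\}$, and that*
$$\|(u,v)(2)\|_{H^{N+1}}+\|\partial_t(u,v)(2)\|_{H^N}\le\varepsilon\le\varepsilon_0 .$$
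*Then the solution of (1) exists for all $t\ge2$, and*
$$|u|+(1+|t-r|)|\partial u|\le C\varepsilon\, t^{-1/2}(1+|t-r|)^{-1/2+\delta},\qquad |v|\le C\varepsilon\,t^{-1}.\tag{2}$$

**The meaning of weak coupling.** In [M], a term $K_1v^2$ in $F_1$ is classified as strong coupling and is absent from the proof, although the displayed hypothesis omits "$K_1=0$". It must be excluded, because the asserted decay is otherwise false. Indeed, let $\Box u=v^2$ with zero data, where $v\neq0$ is a free Klein–Gordon solution. Poisson's formula gives
$$u(t,0)\ge\frac1{2\pi t}\int_2^{t/2}\|v(\tau)\|_{L^2}^2\,d\tau,$$
and the right side has a positive limit by Plancherel's theorem.

### Previous results

In two dimensions, small-data global existence is due to Alinhac [A] for quasilinear wave equations with null conditions. For quadratic Klein–Gordon equations it is due to Ozawa–Tsutaya–Tsutsumi [OTT] and Delort–Fang–Xue [DFX].

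For the full system (1), the best result I know is Ma's Theorem 1.1 in [M]. It assumes $N\ge15$. Its bounds for $u$ have $(1+|t-r|)^{\delta/2}t^{\delta/2}$ in place of our smaller factor $(1+|t-r|)^\delta$. As here, the smallness threshold in its proof depends on $\delta$. That proof uses three energy bootstraps, a conformal energy estimate on a curved background, a quasilinear normal form, and a cubic modified energy.

Related two-dimensional systems have been treated by Stingo, Ifrim–Stingo, Dong, Dong–Wyatt and Duan–Ma. I recall no other proof covering all of (1), but I could not search the literature, and my attributions are from memory.

### What is new

We prove all of Ma's theorem, with one derivative fewer and no loss in the power of $t$. There is one pointwise bootstrap assumption, and it is closed in three steps.

1. **One energy estimate**, with multiplier $\partial_t$ and a small weight on $v$, gives slowly growing bounds at high order.
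2. **An explicit supersolution** gives the decay of $u$, after a change of unknown. No conformal energy is needed.
3. **One integration by parts along rays** gives the sharp decay of $v$. It treats all Klein–Gordon self-interactions at once, and replaces both the quasilinear normal form and the modified energy.

The only outside results used are standard local existence theory, Sobolev embedding and Poisson's formula.

Several ingredients have known origins:

- Hyperboloidal energies and the equation along rays come from Klainerman [K]; see also [H, LM].
- The weight is a variant of Alinhac's ghost weight [A]. Dong has used similar weights for wave–Klein–Gordon systems.
- Quadratic non-resonance goes back to Shatah [S], and is used along rays in [DFX].
- The substitution $f(u)$ is Nirenberg's trick. Corrections like our $c^{-2}M$ occur in work of Tsutsumi and Katayama.
- Pointwise estimates by positivity go back to John and Glassey, and the analytic continuation argument to M. Riesz.

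## 2. Elementary facts

Implicit constants depend only on the system and $\delta$. Put
$$s=\sqrt{t^2-r^2},\qquad \rho=s^2/t,\qquad \mathcal K=\{t\ge2,\ r\le t-1\}.$$
Let $\mathcal K_T=\mathcal K\cap\{s\le T\}$, and let $\mathcal H_T=\mathcal K\cap\{s=T\}$ carry the measure $dx$. A *function on $\mathcal K_T$* means a smooth function on $\{t\ge2,\ t^2-r^2\le T^2\}$ that vanishes outside $\mathcal K$. In $\mathcal K$ we will constantly use
$$1\le t-r\le\rho\le2(t-r),\qquad \rho\le s\le t\le s^2,\qquad t^{-1}s^\delta\le s^{-1}\rho^\delta\le1.\tag{3}$$

**Vector fields.** Let $Z$ range over $\partial_\alpha$, $L_a=x^a\partial_t+t\partial_a$ and $\Omega=x^1\partial_2-x^2\partial_1=(x^1L_2-x^2L_1)/t$. Write $|\psi|_k=\sum_{|I|\le k}|Z^I\psi|$. Each $Z$ commutes with $\Box$, and $[Z,\partial_\alpha]$ is a constant combination of the $\partial_\beta$. Hence $|\partial^j\psi|_k$ is comparable to $\sum_{|I|\le k}|\partial^jZ^I\psi|$.

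Let $\ell=(1,-x/t)$. For a covector $\xi$, define $\bar\xi$ and $\|\xi\|$ by
$$\xi=\xi_0\ell+\bar\xi,\qquad \|\xi\|^2=(s/t)^2\xi_0^2+|\bar\xi|^2 .$$
For $\xi=\partial\psi$ we have $\bar\xi=\bar\partial\psi:=t^{-1}(0,L_1\psi,L_2\psi)$. Thus
$$\|\xi\|\lesssim|\xi|\lesssim(t/s)\|\xi\|,\qquad |Z\psi|\lesssim t\|\partial\psi\|.\tag{4}$$
Applying the decomposition twice gives
$$\partial_\alpha\partial_\beta\psi=\ell_\alpha\ell_\beta\,\partial_t^2\psi+O(|\bar\partial\partial\psi|).\tag{5}$$
In particular $t\Box\psi=\rho\,\partial_t^2\psi+O(|\partial\psi|_1)$, so
$$\rho|\partial^2\psi|\lesssim t|\Box\psi|+|\partial\psi|_1,\qquad t|\Box\psi|\lesssim\rho|\psi|_2.\tag{6}$$

**Null forms.** We may take every $P_j$ symmetric in $\alpha,\beta$. A symmetric null bilinear form is a multiple of $m$, as one sees by evaluating it at $(1,\pm\omega)$ with $|\omega|=1$. So there are constants $\lambda,\mu$ with
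$$P_2=\lambda m,\qquad A_1(\partial u,\partial u)=\mu\,m(\partial u,\partial u).\tag{7}$$

The covector $\ell$ lies within distance $1-r/t\le(s/t)^2$ of a null covector. For null $A$ and $P$, therefore, $A(\ell,\ell)$ and $P(\ell,\ell,\ell)$ are $O(s^2/t^2)$. Set
$$q(\xi,\zeta)=(s/t)^2|\xi||\zeta|+|\bar\xi||\zeta|+|\xi||\bar\zeta|.$$
Decomposing each argument and using (4) and (5), we obtain
$$\begin{gathered}
|A(\xi,\zeta)|\lesssim q(\xi,\zeta),\qquad
|P^{\alpha\beta\gamma}\xi_\gamma\partial_\alpha\partial_\beta\psi|\lesssim\sum_\nu q(\xi,\partial\partial_\nu\psi),\\
|P(\xi,\zeta,\theta)|\lesssim(t/s)^2\|\xi\|\|\zeta\|\|\theta\|.
\end{gathered}\tag{8}$$
We estimate $q$ in two ways:
$$q(\xi,\zeta)\lesssim(t/s)\|\xi\|\|\zeta\|,\tag{9}$$
$$t\,q(\partial\phi,\partial\psi)\lesssim\rho|\partial\phi||\partial\psi|+|\phi|_1|\partial\psi|+|\partial\phi||\psi|_1.\tag{10}$$

Applying $Z^I$ to a constant-coefficient bilinear expression in $(\phi,\psi)$ gives expressions of the same type in $(Z^J\phi,Z^K\psi)$, with $|J|+|K|\le|I|$. New coefficient tensors arise only from commutators, and then $|J|+|K|<|I|$. They are obtained by infinitesimal Lorentz transformations. Null forms make up a Lorentz-invariant linear space, so null terms remain null.

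**The field $X$.** The scaling field is
$$S=t\partial_t+x^a\partial_a=\rho\,\partial_t+(x^a/t)L_a.\tag{11}$$
For $|I|\ge1$, the functions $Z^It$, $Z^Ix^a$ and $Z^I(s^2)$ are polynomials of degree at most one. Hence $|t^{-1}|_k\lesssim t^{-1}$, $|x/t|_k\lesssim1$ and $|\rho|_k\lesssim\rho$. By (11), $tX$ is a combination of $\rho\partial_t,L_1,L_2$ whose coefficients have bounded $Z$-derivatives. Therefore
$$t|X\psi|_k\lesssim\rho|\partial\psi|_k+\sum_{1\le|I|\le k+1}|Z^I\psi|.\tag{12}$$

**Sobolev inequality.** Parametrize a hyperboloid by $x$. Then $L_a$ becomes $t\,\partial/\partial x^a$, and $t$ is a 1-Lipschitz function of $x$. Rescaling $H^2\subset L^\infty$ to the disc of radius $t/2$ about a given point gives
$$\sup_{\mathcal H_s}t|\psi|\lesssim\sum_{|J|\le2}\|L^J\psi\|_{L^2(\mathcal H_s)}\qquad(s\ge2).\tag{13}$$

**Rays.** A prime on a space-time function denotes $s^{-1}S$, the derivative with respect to $s$ along rays from the origin. The ratios $t/s$ and $\rho/s$ are constant on each ray. With $\Lambda=L_1^2+L_2^2-\Omega^2$, direct expansion gives $s^2\Box=S^2+S-\Lambda$. Equivalently,
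$$(s\psi)''=s\Box\psi+s^{-1}\Lambda\psi.\tag{14}$$

## 3. A pointwise estimate for the wave equation

**Lemma 1.** *Let $T\ge4$ and let $\psi$ be a function on $\mathcal K_T$. Suppose that $|\psi|_3\le1$ on $\mathcal K_4$ and $|\Box\psi|_2\le t^{-1}s^{\delta-2}$ on $\mathcal K_T$. Then*
$$|\psi|_2+\rho|\partial\psi|\lesssim s^{-1}\rho^\delta\quad\text{on }\mathcal K_T.$$

*Proof.* In the cone $\{t>r\}$,
$$\Box(s^at^{-b})=a(a+1-2b)s^{a-2}t^{-b}+b(b+1)s^at^{-b-2}.$$
In particular,
$$\Box(s^{-1}\rho^z)=z(z+1)t^{-2}s^{-1}\rho^z,\qquad
\Box(t^{-1}s^z)=z(z-1)t^{-1}s^{z-2}+2t^{-3}s^z .$$
Extend all these functions by zero outside the cone. For large $\operatorname{Re}z$, both identities hold classically on $\mathbb R^3$. For $\operatorname{Re}z>0$, each function involved is a multiple of $t^{z-j}(1-r^2/t^2)^p$ with $j\le3$ and $\operatorname{Re}p>-1$. It is thus locally integrable and depends holomorphically on $z$. By analytic continuation, both identities hold in $\mathcal D'(\mathbb R^3)$ at $z=\delta$.

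Since $t^{-1}s^\delta\le s^{-1}\rho^\delta$ throughout the cone, the function
$$\Psi=\big(2\delta^{-1}s^{-1}\rho^\delta-t^{-1}s^\delta\big)\mathbf 1_{t>r}$$
satisfies
$$\Box\Psi\ge\delta(1-\delta)\,t^{-1}s^{\delta-2}\,\mathbf 1_{t>r}.$$
The forward fundamental solution $E=(2\pi s)^{-1}\mathbf 1_{t>r}$ is nonnegative. Also $E*\Box\Psi=\Psi$, because all supports lie in the forward cone.

Take a smooth $\chi(t)$ that vanishes near $t=2$ and equals $1$ for $t\ge3$. For $|I|\le2$, the function $\chi Z^I\psi$ has zero data and satisfies $|\Box(\chi Z^I\psi)|\lesssim\Box\Psi$. The backward light cone of a point of $\mathcal K_T$ meets $\mathcal K$ only within $\mathcal K_T$. Poisson's formula therefore gives $|\chi Z^I\psi|\lesssim\Psi$, and so $|\psi|_2\lesssim s^{-1}\rho^\delta$.

It remains to bound $\partial\psi$ where $s\ge4$. On the ray through such a point, put $y=s\psi$. By (14) and (3), $|y|+s^2|y''|\lesssim\rho^\delta$ on the interval $[s/2,s]$. Taylor's formula gives $s|y'|\lesssim\rho^\delta$. Since $y'=\psi+S\psi$, we get $|S\psi|\lesssim s^{-1}\rho^\delta$. Finally, (11) and $\partial_a=(L_a-x^a\partial_t)/t$ give $\rho|\partial\psi|\lesssim|S\psi|+|\psi|_1$. ∎

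## 4. Reduction to an a priori estimate

In the unknowns $(u,v,\partial u,\partial v)$, system (1) is symmetric hyperbolic as long as both metrics $m-H_j$ are close to $m$ and the time slices are spacelike for them. We use the standard local theory of such systems ([Ka]; [T, Ch. 16]):

- Local existence, uniqueness and continuous dependence hold in $H^N$ for $N\ge3$.
- Propagation has finite speed.
- A solution continues, with its initial regularity, while the unknowns stay bounded in $C^1$ and hyperbolicity stays uniform.

Assume for now that the data are smooth. The solution vanishes outside $\mathcal K$. For small $\varepsilon$ it exists for $2\le t\le9$, and there its derivatives of order at most $15$ are $O(\varepsilon)$ in $L^2(dx)$. Since $\mathcal K_4\subset\{t\le17/2\}$, Sobolev embedding and Fubini's theorem give, for some $s_0\in[2,4]$,
$$|u|_{13}+|v|_{13}\lesssim\varepsilon\ \text{ on }\mathcal K_4,\qquad
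\big\||u|_{15}+|v|_{15}\big\|_{L^2(\mathcal H_{s_0})}\lesssim\varepsilon.\tag{15}$$

**Proposition 2.** *There are $\eta\in(0,1)$ and $C_0$ such that the following holds for all small $\varepsilon$ and all $T\ge4$. If the solution exists on $\mathcal K_T$ and satisfies*
$$s\rho^{-\delta}\big(|u|_8+\rho|\partial u|_7\big)+t|v|_8\le\eta\tag{B}$$
*there, then the left side of* (B) *is at most $C_0\varepsilon$ on $\mathcal K_T$.*

*Proof of the Theorem from Proposition 2.* Take $\varepsilon_0$ small, with $C_0\varepsilon_0\le\eta/2$. Let $T^*$ be the supremum of those $T$ for which the solution exists on $\mathcal K_T$ and satisfies (B). Local existence gives $T^*>4$.

Suppose that $T^*<\infty$. Then $\mathcal K_{T^*}$ is compact, and (B) bounds $(u,v)$ in $C^2$. By (20) below,
$$(m-H_j)(\ell,\ell)=(s/t)^2(1+O(\eta)),$$
so the hyperboloids are uniformly spacelike on this set. Local theory in the coordinates $(s,x)$ extends the solution beyond $T^*$. Proposition 2 and continuity extend (B) as well, a contradiction.

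Thus $T^*=\infty$. Since $s^2=t\rho$ and $\rho$ is comparable to $1+|t-r|$ in $\mathcal K$, Proposition 2 gives (2).

For nonsmooth data, mollify. By continuous dependence, the resulting $C^2$ bounds and (2) pass to the given solution on its interval of existence. The continuation criterion then makes that interval infinite. ∎

The rest of the paper proves Proposition 2. We assume (B), with $\varepsilon\le\eta$ and $\eta$ small. Implicit constants are independent of $\varepsilon$, $\eta$ and $T$.

## 5. The energy estimate

Define the pointwise quantities
$$U_k=\sum_{|I|\le k}\|\partial Z^Iu\|,\qquad
V_k=\sum_{|I|\le k}\big(\|\partial Z^Iv\|+|Z^Iv|\big),\qquad
e_k=U_k+\rho^{-\delta}V_k .$$
The weight is there for the term $uXu$, whose coefficient $u$ has size $s^{-1}\rho^\delta$ rather than $s^{-1}$. It is harmless in the wave equation, where $v$ always multiplies a derivative of $u$.

By (B), $U_7\lesssim\eta t^{-1}\rho^{\delta-1}$ and $V_7\lesssim\eta t^{-1}$. Hence $e_7\lesssim\eta t^{-1}\rho^{-\delta}$, which gives the product rule
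$$t\rho^\delta e_je_k\lesssim\eta\, e_{\max(j,k)}\qquad(j+k\le15).\tag{16}$$
Denote the mixed semilinear part of $F_1$ by
$$M=v^\alpha\partial_\alpha u,\qquad v^\alpha=A_3^{\alpha\beta}\partial_\beta v+A_4^\alpha v.$$

**Lemma 3.** *For $|I|=n\le14$,*
$$|Z^IF_1-H_1^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iu|
+\rho^{-\delta}|Z^IF_2-H_2^{\alpha\beta}\partial_\alpha\partial_\beta Z^Iv|\lesssim\eta s^{-1}e_n,\tag{17}$$
$$|F_1|_n+|M|_n+\rho^{-\delta}|F_2|_n\lesssim\eta s^{-1}e_{n+1}.\tag{18}$$

*Proof.* Expand by the Leibniz rule. For $w=u,v$, assign order $|J|$ to $Z^Jw$ and $\partial Z^Jw$, and order $|J|+1$ to $\partial^2Z^Jw$. The orders $j,k$ of the two factors in a product satisfy $j+k\le15$. Their maximum $p$ is at most $n$, except in the principal terms subtracted in (17), where $p=n+1$. There are four kinds of term.

*(i) The null terms other than $P_2$, and the terms $P_4,A_4,A_8$.* Use (8) and (9) for the former and (4) for the latter. Up to exchanging $j$ and $k$, each product is bounded by a constant times
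$$(t/s)U_j(U_k+V_k)\le(t/s)\rho^\delta e_je_k\lesssim\eta s^{-1}e_p .$$

*(ii) The terms of $F_2$ containing only $v$.* The factor of lower order is $O(|v|_8)=O(\eta/t)$. The other is $O((t/s)V_p)$. Their product is $O(\eta s^{-1}\rho^\delta e_p)$.

*(iii) The terms $Z^Ju\,Z^K(Xu)$ from $F_2$.* If $|J|\le7$, then $|Z^Ju|\le\eta s^{-1}\rho^\delta$, while $|Xu|_n\lesssim U_n$ by (12) and (4). Otherwise $|K|\le6$. Then $|Z^Ju|\lesssim tU_n$ by (4), while $t|Xu|_6\lesssim\eta s^{-1}\rho^\delta$ by (12) and (B). In both cases the product is $O(\eta s^{-1}\rho^\delta e_n)$.

*(iv) The $P_2$ term.* By (7) it equals $\lambda uF_1$. We argue by induction on $n$. If $|J|\ge1$, then (4), (18) at order $|K|<n$, and (16) give
$$|Z^Ju\,Z^KF_1|\lesssim te_{|J|-1}\cdot\eta s^{-1}e_{|K|+1}\lesssim\eta s^{-1}e_n.$$
The remaining product is $\lambda uZ^IF_1$. It is subtracted in (17). In (18) it is absorbed by the left side, since $|\lambda u|\le1/2$. ∎

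**Lemma 4.** *Put $\sigma=\delta/3$. If $\eta$ is small enough, then*
$$e_{12}\lesssim\varepsilon\,t^{-1}s^\sigma\quad\text{on }\mathcal K_T.\tag{19}$$

*Proof.* Both $H=H_1$ and $H=H_2$ satisfy
$$|H(\xi,\zeta)|+\rho\,|(\partial_tH)(\xi,\zeta)|\lesssim\eta\|\xi\|\|\zeta\|,\qquad
|\partial_\alpha H^{\alpha\beta}\xi_\beta|\lesssim\eta s^{-1}\|\xi\|.\tag{20}$$
To check this, note that $t^{-1}(t/s)^2=\rho^{-1}$. For the parts containing $v$, use $|v|_2\le\eta/t$ and (4). For $P_1,P_2,P_5$, use (8) and (9), together with $U_1\lesssim\eta/t$ and $(t/s)(|u|+\rho|\partial u|)\lesssim\eta$.

Let $|I|\le14$, and let $(\psi,H,\kappa,\omega)$ be either
$$(Z^Iu,\,H_1,\,0,\,1)\qquad\text{or}\qquad(Z^Iv,\,H_2,\,c,\,\rho^{-2\delta}).$$
Put $g=m-H$ and $R=g^{\alpha\beta}\partial_\alpha\partial_\beta\psi+\kappa^2\psi$. By (17), $\omega^{1/2}|R|\lesssim\eta s^{-1}e_{14}$. Define the usual energy current $\mathcal J$ by
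$$\mathcal J\cdot\zeta=2g(\zeta,\partial\psi)\partial_t\psi-\zeta_0\big(g(\partial\psi,\partial\psi)-\kappa^2\psi^2\big).$$
Then
$$\operatorname{div}\mathcal J=2R\,\partial_t\psi-2(\partial_\alpha H^{\alpha\beta})\partial_\beta\psi\,\partial_t\psi+(\partial_tH)(\partial\psi,\partial\psi).$$
By (20) and $|\partial_t\psi|\le(t/s)\|\partial\psi\|$, we have $\omega|\operatorname{div}\mathcal J|\lesssim\eta\rho^{-1}e_{14}^2$.

Again by (20), the contribution of $H$ to $\mathcal J\cdot\zeta$ is $O(\eta(t/s)\|\zeta\|\|\partial\psi\|^2)$. The remaining part is
$$\zeta_0(|\partial\psi|^2+\kappa^2\psi^2)-2\zeta_a\partial_a\psi\,\partial_t\psi,$$
which is nonnegative when $\zeta_0\ge|(\zeta_1,\zeta_2)|$. We apply this to $\ell$ and to
$$d\rho=(1+r^2/t^2,\,-2x/t)=2\ell-(s/t)^2dt.$$
Both covectors satisfy $\|\zeta\|\lesssim s/t$, so
$$\mathcal J\cdot\ell=(1+O(\eta))\|\partial\psi\|^2+\kappa^2\psi^2,\qquad
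\mathcal J\cdot d\rho\ge-C\eta\|\partial\psi\|^2.$$
Since $-\omega/\rho\le d\omega/d\rho\le0$, it follows that
$$\operatorname{div}(\omega\mathcal J)\le C\eta\rho^{-1}e_{14}^2.$$

Let $\mathcal E(s)$ be the sum of $\int_{\mathcal H_s}\omega\,\mathcal J\cdot\ell\,dx$ over all the choices of $\psi$. It is comparable to $\|e_{14}\|_{L^2(\mathcal H_s)}^2$. We have $dt\,dx=(s/t)\,ds\,dx$ and $(s/t)\rho^{-1}=s^{-1}$. The divergence theorem therefore gives
$$\frac{d\mathcal E}{ds}\le C\eta s^{-1}\mathcal E .$$
Choose $\eta$ with $C\eta\le2\sigma$. By (15), $\|e_{14}\|_{L^2(\mathcal H_s)}\lesssim\varepsilon s^\sigma$ for $4\le s\le T$.

Finally, $e_{12}$ is comparable to the sum, over $|I|\le12$, of the absolute values of
$$\tfrac st\partial_tZ^Iu,\quad \tfrac1tL_aZ^Iu,\quad
\rho^{-\delta}\tfrac st\partial_tZ^Iv,\quad \rho^{-\delta}\tfrac1tL_aZ^Iv,\quad \rho^{-\delta}Z^Iv .$$
Each weight $w$ here is a product of powers of $s$ and $t$, so $|L^Jw|\lesssim w$. By (4), applying at most two boosts to any of these functions gives $O(e_{14})$. Now (13) proves (19) for $s\ge4$, and (15) covers $s\le4$. ∎

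## 6. Decay of $u$

By (4), (6) and (18),
$$|\partial u|_{k+1}+\rho|\partial^2u|_k\lesssim(t/s)e_{k+1}\lesssim\varepsilon s^{\sigma-1}\qquad(k\le11).\tag{21}$$
Integrating radially inward from $r=t-1$ at fixed $t$ gives
$$|u|_{12}\lesssim\varepsilon\int_1^{t-r}(t\tau)^{(\sigma-1)/2}d\tau\lesssim\varepsilon\rho s^{\sigma-1}.\tag{22}$$

**A change of unknown.** By (7), the wave equation reads
$$(1-\lambda u)\Box u=\mu\,m(\partial u,\partial u)+W+M,$$
where $W=W_1+W_3+W_4$ is the sum of the $P_1$, $P_3$ and $P_4$ terms. Define $f$ near $0$ by the linear equation
$$(1-\lambda y)f''(y)+\mu f'(y)=0,\qquad f(0)=0,\quad f'(0)=1,$$
and put $b=f'(u)/(1-\lambda u)$. The chain rule gives $\Box f(u)=b(W+M)$. Consequently
$$\phi=f(u)+c^{-2}bM$$
satisfies
$$\Box\phi=b\big(W+c^{-2}(\Box+c^2)M\big)+c^{-2}\big(2m(\partial b,\partial M)+M\Box b\big).\tag{23}$$

**The source term.** By (8), (10), (21) and (22),
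$$t|W_1|_{10}\lesssim\big(\rho|\partial u|_{10}+|u|_{11}\big)|\partial^2u|_{10}+|\partial u|_{11}^2\lesssim\varepsilon^2s^{2\sigma-2}.$$
For the mixed terms, the equations give
$$\begin{aligned}
W_4&=c^{-2}(F_2-\Box v)\,P_4^{\alpha\beta}\partial_\alpha\partial_\beta u,\\
(\Box+c^2)M&=2m(\partial v^\alpha,\partial\partial_\alpha u)+(A_3^{\alpha\beta}\partial_\beta F_2+A_4^\alpha F_2)\partial_\alpha u+v^\alpha\partial_\alpha F_1 .
\end{aligned}$$
Apply (8) and (10) to the null terms $W_3$ and $m(\partial v^\alpha,\partial\partial_\alpha u)$. Apply the second inequality of (6) to $\Box Z^Jv$. This bounds $|W_3|_{10}+|W_4|_{10}+|(\Box+c^2)M|_{10}$ by a constant times
$$\sum_{j+k\le10}\Big(t^{-1}|v|_{j+2}\big(\rho|\partial^2u|_k+|\partial u|_{k+1}\big)+|F_2|_{j+1}|\partial u|_{k+1}+|v|_{j+1}|F_1|_{k+1}\Big).$$
By (18) and (21), followed by (16) and (19), each summand is
$$\lesssim ts^{-2}\rho^\delta e_{j+2}e_{k+2}\lesssim s^{-2}e_{12}\lesssim\varepsilon t^{-1}s^{\sigma-2}.$$

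Next, any fixed smooth $G$ satisfies $|G(u)|_{11}\lesssim1+|u|_{11}\lesssim s^\sigma$. Indeed, $|u|_8\le\eta$, and each product in the chain rule has at most one factor with more than eight derivatives. Together with (21), (18) and (19), this gives
$$|b|_{11}\lesssim s^\sigma,\qquad |\partial b|_{11}\lesssim\varepsilon s^{2\sigma-1},\qquad |M|_{11}\lesssim\varepsilon t^{-1}s^{\sigma-1}.\tag{24}$$
Substituting these bounds in (23) and recalling that $3\sigma=\delta$, we find
$$|\Box\phi|_{10}\lesssim\varepsilon t^{-1}s^{\delta-2}.$$

**Conclusion.** By (15), $|\phi|_{11}\lesssim\varepsilon$ on $\mathcal K_4$. Lemma 1, applied to $Z^I\phi/(C\varepsilon)$ for $|I|\le8$, yields
$$|\phi|_9+\rho|\partial\phi|_8\lesssim\varepsilon s^{-1}\rho^\delta.$$
By (24) and (3), $\rho|bM|_9\lesssim\varepsilon t^{-1}s^{\delta}\le\varepsilon s^{-1}\rho^\delta$. So $f(u)$ obeys the same bound as $\phi$. Since $f$ has a smooth local inverse vanishing at $0$, the chain rule gives
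$$|u|_9+\rho|\partial u|_8\lesssim\varepsilon s^{-1}\rho^\delta.\tag{25}$$

## 7. Decay of $v$

Fix a point of $\mathcal K_T$ with $s=s_2>4$. Follow its ray toward the origin until it first meets $\{s=4\}$ or $\{r=t-1\}$, say at $s=s_1\ge4$. All estimates below are uniform in the ray.

For $|J|\le10$, put $y_J=tZ^Jv$. Multiplying (14) by the constant $t/s$ gives
$$y_J''+c^2y_J=g_J:=tZ^JF_2+ts^{-2}\Lambda Z^Jv .$$
Set $z_J=e^{-ics}(y_J'+icy_J)$. Then
$$z_J'=e^{-ics}g_J,\qquad y_J=\frac{e^{ics}z_J-e^{-ics}\overline{z_J}}{2ic}.\tag{26}$$
By (19), $t|v|_{12}\le t\rho^\delta e_{12}\lesssim\varepsilon s^{2\delta}$. By (11), $|\psi'|\lesssim|\psi|_1$ for any $\psi$. Together with (18), these give
$$|z_J|\lesssim\varepsilon s^{2\delta},\qquad |z_J'|\lesssim\varepsilon s^{2\delta-1}\qquad(|J|\le10).\tag{27}$$

Now let $|I|\le8$. We have $|z_I(s_1)|\lesssim\varepsilon$, either by (15) or because $v$ vanishes outside $\mathcal K$. We show that each part of $g_I$ contributes $O(\varepsilon)$ to
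$$z_I(s_2)-z_I(s_1)=\int_{s_1}^{s_2}e^{-ics}g_I\,ds.$$

*(a) The term $ts^{-2}\Lambda Z^Iv$.* It is $O(\varepsilon s^{2\delta-2})$, which is integrable.

*(b) The terms $P_5,A_5,A_7$ and $uXu$.* By (8), (10), (12) and (25), their contribution to $g_I$ is
$$\lesssim\big(|u|_9+\rho|\partial u|_8\big)\big(|u|_9+|v|_{10}\big)\lesssim\varepsilon^2s^{3\delta-2},$$
which is integrable.

*(c) The term $A_8$.* By (B) and (25), its contribution is
$$\lesssim t|v|_8|\partial u|_8\lesssim\varepsilon s^{-1}\rho^{\delta-1}.$$
On the ray, $ds/s=d\rho/\rho$ and $\rho\ge1$. The integral is therefore $\lesssim\varepsilon\int_1^\infty\rho^{\delta-2}d\rho\lesssim\varepsilon$.

*(d) The terms containing only $v$.* The translations are among the fields $Z$. So all these terms, including the quasilinear ones, contribute a constant-coefficient combination of products $t^{-1}y_Jy_K$ with $|J|,|K|\le10$. By (26), $e^{-ics}t^{-1}y_Jy_K$ is a combination of terms
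$$e^{ikcs}G(s),\qquad k\in\{1,-1,-3\},$$
where $G=t^{-1}z_Jz_K$ up to conjugating either factor. By (27),
$$|G|+s|G'|\lesssim\varepsilon^2s^{4\delta-1}.$$
Since $k\ne0$ and $4\delta<1$, one integration by parts gives
$$\Big|\int_{s_1}^{s_2}e^{ikcs}G\,ds\Big|\lesssim|G(s_1)|+|G(s_2)|+\int_{s_1}^{s_2}|G'|\,ds\lesssim\varepsilon^2 .$$

These four cases exhaust $g_I$, so $|z_I(s_2)|\lesssim\varepsilon$. By (26), and by (15) on $\mathcal K_4$,
$$t|v|_8\lesssim\varepsilon\quad\text{on }\mathcal K_T.$$
Together with (25), this proves Proposition 2 and hence the Theorem. ∎
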